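\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{question}{Question}

\begin{document}
\title{A Short Proof of the Entropy Formula for Random $\mathbb{Z}^k$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\bf Abstract}: Zhu's formula expresses the entropy of a $C^2$ random $\mathbb{Z}^k$-action, for an absolutely continuous measure preserved by the generators, through the Lyapunov exponents of the generators. We give a short proof of it in full generality. Oseledets' theorem is the only result of smooth ergodic theory that is used; no version of Pesin's formula or of Ruelle's inequality is assumed. The lower bound comes from two elementary lemmas: the graph of the $n$-th iterate over a dynamical ball has small volume growth, and a finite colouring of dyadic cubes keeps orbits inside such balls. For $k=1$ the argument is a proof of Pesin's formula.
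\end{minipage}
\end{center}

\section{Introduction}

Entropy measures the rate at which a dynamical system produces information, and Lyapunov exponents measure the rates at which it separates nearby orbits. This paper concerns the formula of Zhu \cite{Zhu} that relates the two for random compositions of commuting diffeomorphisms.

Throughout, $M$ is a closed $C^\infty$ Riemannian manifold of dimension $d$ with volume $m$. We consider a $C^2$ action $\alpha$ of $\mathbb{Z}^k$ on $M$, with generators $f_1,\dots,f_k$, and a Borel probability measure $\mu$ which is \emph{$\alpha$-invariant}, that is, preserved by every $f_i$. Given a probability vector $\nu=(\nu_1,\dots,\nu_k)$, equip $\Omega=\{1,\dots,k\}^{\mathbb{Z}}$ with the measure $\mathbf{P}_\nu=\nu^{\mathbb{Z}}$ and the left shift $\sigma$. Put $f_\omega=f_{\omega_0}$. The skew product
$$
\Psi(\omega,x)=(\sigma\omega,f_\omega x)
$$
is invertible and preserves $\mathbf{P}_\nu\times\mu$. The maps $f^n_\omega$, $n\in\mathbb{Z}$, defined by $\Psi^n(\omega,x)=(\sigma^n\omega,f^n_\omega x)$ form the \emph{random $\mathbb{Z}^k$-action} $f$ induced by $\alpha$ and $\nu$.

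\subsection{Measure-theoretic entropy and the entropy formula}

For a measurable partition $\mathcal{P}$ of $\Omega\times M$, let $\mathcal{P}_\omega$ be the partition of $M$ into the $\omega$-sections of its elements, and let $\mathcal{P}_{\omega,n}=\bigvee_{t=0}^{n-1}(f^t_\omega)^{-1}\mathcal{P}_{\sigma^t\omega}$.

\begin{definition}
The \emph{measure-theoretic entropy} of $f$ is $h_\mu(f)=\sup_{\mathcal{P}}h_\mu(f,\mathcal{P})$, the supremum being over finite measurable partitions of $\Omega\times M$, where
$$
h_\mu(f,\mathcal{P})=\lim_{n\to\infty}\frac1n\int_\Omega H_\mu(\mathcal{P}_{\omega,n})\,d\mathbf{P}_\nu(\omega),
\qquad H_\mu(\mathcal{Q})=-\sum_{C\in\mathcal{Q}}\mu(C)\log\mu(C).
$$
\end{definition}

\begin{remark}
The supremum is the same if one allows countable $\mathcal{P}$ with $\int H_\mu(\mathcal{P}_\omega)\,d\mathbf{P}_\nu<\infty$, or only partitions $\Omega\times\mathcal{Q}$ with $\mathcal{Q}$ a finite partition of $M$. Indeed,
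$h_\mu(f,\mathcal{P})\le h_\mu(f,\Omega\times\mathcal{Q})+\int H_\mu(\mathcal{P}_\omega|\mathcal{Q})\,d\mathbf{P}_\nu$,
and the integral tends to $0$ along an increasing sequence of partitions $\mathcal{Q}$ generating the Borel sets.
\end{remark}

For $k=1$, Zhu's formula is that of Pesin \cite{Pesin}, and the upper bound for the entropy is Ruelle's inequality \cite{Ruelle}. The simplest earlier proof of the lower bound that we know is Ma\~n\'e's \cite{Mane}. It avoids stable manifolds, and it is still the method of recent extensions such as \cite{BCJ}. It uses return times to a set with uniform estimates, a countable partition that must be shown to have finite entropy, the Shannon--McMillan--Breiman theorem, and a graph transform with control of Jacobians.

For general $k$ we know of two proofs. The original one \cite{Zhu} carries out the arguments of Ruelle and Ma\~n\'e in Hu's Lyapunov charts for commuting diffeomorphisms \cite{Hu}. The second, also due to Zhu \cite{ZhuNote}, computes the exponents of $f$ and substitutes them into the entropy formula for general random diffeomorphisms. The main work then lies in that formula, whose proofs in \cite{LY,LQ} rest on invariant manifold theory. This suggests the following question.

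\begin{question}
Can the formula be deduced directly from Oseledets' theorem, without these tools?
\end{question}

We show in Section 2 that it can. The statement is the main theorem of \cite{Zhu}, with the same hypotheses.

\begin{mainthm}
Let $\alpha$ be a $C^2$ $\mathbb{Z}^k$-action on $M$, let $\nu$ be a probability vector, and let $f$ be the induced random action. If $\mu$ is $\alpha$-invariant and $\mu\ll m$, then
\begin{equation}\label{formula}
h_\mu(f)=\int_M\max_{J\subset\{1,\dots,s(x)\}}\sum_{j\in J}\sum_{i=1}^k\nu_i\,d_j(x)\lambda_{i,j}(x)\,d\mu(x),
\end{equation}
where $\{(\lambda_{i,j}(x),d_j(x))\}$ is the spectrum of $\alpha$ (Definition \ref{spectrum}). If $\mu$ is also ergodic for $\alpha$, the spectrum is constant almost everywhere and
$$
h_\mu(f)=\max_{J\subset\{1,\dots,s\}}\sum_{j\in J}\sum_{i=1}^k\nu_i\,d_j\lambda_{i,j}.
$$
\end{mainthm}

\subsection{Strategy of the proof}

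Both inequalities compare entropy with the Jacobian $V_n$ of the map $y\mapsto(y,f^n_\omega y)$. From Ma\~n\'e we keep the idea of dynamical balls of variable radius. The rest of his argument is replaced by two lemmas.

Lemma \ref{volume} says that the integral of $V_n$ over a dynamical ball grows at an arbitrarily small exponential rate. This integral is the volume of the graph of $f^n_\omega$. A point of the graph is a Lipschitz function of $d$ bounded coordinates, namely the slow ones at time $0$ and the fast ones at time $n$. No Lyapunov charts or graph transforms are needed, and Jacobians at different points are never compared.

Lemma \ref{colour} gives a \emph{finite} partition whose itinerary, together with one initial datum, confines a point to a dynamical ball. It records the size and position of a small dyadic cube modulo a fixed integer. This removes the return times and the entropy estimate for a countable partition. The lower bound then follows from $\log u\le u$, without the Shannon--McMillan--Breiman theorem.

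Several ingredients are borrowed. The upper bound is Ruelle's counting argument \cite{Ruelle} (see \cite{BB} for random systems). Lemma \ref{exponents} is Theorem 2.1 of \cite{ZhuNote}, here with a shorter proof; see also the higher rank Oseledets theorem in \cite{BRW}. The Lipschitz estimate uses Perron's variation of constants method \cite{Perron}, with a series akin to the one defining Pesin's Lyapunov norm. Entropy was compared with volumes of graphs by Gromov \cite{Gromov}, and related volume estimates appear in the work of Newhouse \cite{Newhouse} and, for $C^\infty$ maps, Kozlovski \cite{Kozlovski}. Recording only the residue of a quantity that is already approximately known is a familiar device in source coding \cite{ER}. What we contribute is the proof of the lower bound through Lemmas \ref{volume} and \ref{colour}.

\section{The entropy formula for $C^2$ random $\mathbb{Z}^k$-actions}

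We use the strong law of large numbers, the basic properties of conditional entropy \cite[Chapter 4]{Walters}, and two facts about $d$-dimensional Hausdorff measure $\mathcal{H}^d$ \cite{EG}: it is the Riemannian volume on a $d$-dimensional $C^1$ submanifold of Euclidean space, and a $c$-Lipschitz map multiplies it by at most $c^d$. We also use the Multiplicative Ergodic Theorem in the following form.

\begin{proposition}[Oseledets \cite{Oseledets}; see {\cite[Section 3.4]{Arnold}}]\label{MET}
Let $\Phi^n(\xi)$, $n\in\mathbb{Z}$, be a measurable linear cocycle on a finite-dimensional Euclidean bundle over an invertible probability-preserving map, with $\|\Phi^{\pm1}\|$ bounded. On an invariant set of full measure there is a measurable invariant splitting of the fibres into subspaces $E_\chi(\xi)$, indexed by the exponents $\chi$ at $\xi$, such that
$$
\lim_{n\to\pm\infty}\frac1n\log|\Phi^n(\xi)v|=\chi\qquad(0\ne v\in E_\chi(\xi)).
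$$
As $n\to+\infty$, the logarithms of the singular values of $\Phi^n(\xi)$, divided by $n$, converge to the exponents, each $\chi$ being repeated $\dim E_\chi(\xi)$ times.
\end{proposition}

Let $F\neq\{0\}$ be a subspace of the fibre at $\xi$. Let $\chi_{\max}(F)$ and $\chi_{\min}(F)$ be the largest and smallest $\chi$ for which some vector of $F$ has a nonzero component in $E_\chi(\xi)$. Decomposing a basis of $F$, we get
\begin{equation}\label{subspace}
\lim_{n\to+\infty}\frac1n\log\|\Phi^n(\xi)|_F\|=\chi_{\max}(F),\qquad
\lim_{n\to-\infty}\frac1n\log\|\Phi^n(\xi)|_F\|=\chi_{\min}(F).
\end{equation}

Since the generators commute and the $Df_i^{\pm1}$ are bounded, each generator preserves the exponents and the Oseledets subspaces of the others. Apply Proposition \ref{MET} to $Df_1$, then to $Df_2$ on each of the resulting subbundles, and so on. On an $\alpha$-invariant set of full $\mu$-measure this gives the joint splitting of \cite{Hu},
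$$
T_xM=\bigoplus_{j=1}^{s(x)}F_j(x),\qquad
\lim_{n\to\pm\infty}\frac1n\log|Df_i^n(x)v|=\lambda_{i,j}(x)\quad(0\ne v\in F_j(x)).
$$
The subbundles $F_j$ and the functions $s$, $\lambda_{i,j}$ and $d_j=\dim F_j$ are measurable and $\alpha$-invariant.

\begin{definition}\label{spectrum}
The \emph{spectrum} of $\alpha$ is the family $\{(\lambda_{i,j}(x),d_j(x)):1\le i\le k,\ 1\le j\le s(x)\}$.
\end{definition}

Put $\chi_j=\sum_i\nu_i\lambda_{i,j}$. The integrand in (\ref{formula}) equals
$$
\Lambda(x)=\sum_{j=1}^{s(x)}d_j(x)\max\{\chi_j(x),0\}.
$$

The exponents and the null sets of $m$ do not depend on the Riemannian metric. We may therefore embed $M$ smoothly in some $\mathbb{R}^N$ and use the induced metric. Let $\Pi_x$ be the orthogonal projection of $\mathbb{R}^N$ onto $T_xM$. For each $C^2$ map $g:M\to M$ there is $L_g$ such that, for all $x,y,z\in M$, we have $|g(y)-g(z)|\le L_g|y-z|$ and
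\begin{equation}\label{taylor}
|g(y)-g(z)-Dg(x)\Pi_x(y-z)|\le L_g\max\{|y-x|,|z-x|\}\,|y-z|.
\end{equation}
To see this, extend $g$ to a compactly supported $C^2$ map of $\mathbb{R}^N$ which, near $M$, is the nearest point projection followed by $g$. Its derivative at $x\in M$ is $Dg(x)\Pi_x$, and the mean value inequality applies on the segment $[y,z]$. We fix $L\ge1$ which serves as $L_g$ for the identity and for all $f_i^{\pm1}$. In particular $\|Df_i^{\pm1}\|\le L$.

For $n\ge1$, the Jacobian of the embedding $y\mapsto(y,f^n_\omega y)$ of $M$ in $\mathbb{R}^{2N}$ is
$$
V_n(\omega,y)=\prod_{l=1}^d\sqrt{1+\kappa_l^2},
$$
where $\kappa_1,\dots,\kappa_d$ are the singular values of $Df^n_\omega(y)$. Note that $1\le V_n\le(2L)^{dn}$. From now on, $E_\chi(\omega,x)$ denotes the Oseledets subspaces of the cocycle $Df^n_\omega(x)$ over $(\Psi,\mathbf{P}_\nu\times\mu)$.

\begin{lemma}\label{exponents}
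For almost every $(\omega,x)$ and all $j\le s(x)$ we have $F_j(x)\subset E_{\chi_j(x)}(\omega,x)$. Consequently $\frac1n\log V_n\to\Lambda$ almost everywhere and in $L^1(\mathbf{P}_\nu\times\mu)$.
\end{lemma}

\begin{proof}
Fix $j$, and take all integrals over the invariant set $\{s\ge j\}$. By (\ref{subspace}) and bounded convergence,
$$
\delta_i(p):=\int\Big|\log\|Df_i^p|_{F_j}\|-p\lambda_{i,j}\Big|\,d\mu=o(|p|)\qquad(p\to\pm\infty).
$$
By commutativity and the law of large numbers, for almost every $\omega$ we have $f^n_\omega=f_1^{p_1}\circ\cdots\circ f_k^{p_k}$ with $|p_i|\le|n|$ and $p_i/n\to\nu_i$ as $n\to\pm\infty$. The chain rule and the invariance of $\mu$, $F_j$ and $\lambda_{i,j}$ give
$$
\int\Big(\log\|Df^n_\omega|_{F_j}\|-\sum_ip_i\lambda_{i,j}\Big)^+d\mu\le\sum_i\delta_i(p_i)=o(|n|).
$$
Divide by $|n|$ and let $n\to+\infty$, and then $n\to-\infty$. By (\ref{subspace}) and Fatou's lemma, $\chi_{\max}(F_j)\le\chi_j\le\chi_{\min}(F_j)$ almost everywhere. This is the first assertion. The exponents of $Df^n_\omega(x)$ are therefore the $\chi_j(x)$, repeated $d_j(x)$ times. The second assertion follows from the last sentence of Proposition \ref{MET} and bounded convergence.
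\end{proof}

We next define the dynamical balls. Fix $a>0$ which is almost surely not an exponent; this excludes only countably many values. Let $X\subset\Omega\times M$ be a $\Psi$-invariant Borel set of full measure on which Proposition \ref{MET} applies and $a$ is not an exponent. For $\xi=(\omega,x)\in X$, let $S_\xi$ and $U_\xi$ be the complementary projections of $T_xM$ onto $\bigoplus_{\chi<a}E_\chi(\xi)$ and $\bigoplus_{\chi>a}E_\chi(\xi)$. Put
$$
A^t(\xi)=e^{-at}Df^t_\omega(x)\quad(t\in\mathbb{Z}),\qquad
K(\xi)=\sum_{t\ge0}\Big(\|A^t(\xi)S_\xi\|+\|A^{-t}(\xi)U_\xi\|\Big).
$$
The terms decay exponentially, so $1\le\|S_\xi\|+\|U_\xi\|\le K(\xi)<\infty$. By invariance of the splitting, replacing $\xi$ by $\Psi\xi$ multiplies each operator in the series by the derivative of a generator on the left and by $Df_\omega(x)^{-1}$ on the right. Hence
\begin{equation}\label{slow}
L^{-2}K(\xi)\le K(\Psi\xi)\le L^2K(\xi).
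\end{equation}
Define
$$
\rho=\frac1{4L^3K^2},\qquad
B_n(\xi)=\big\{y\in M:|f^t_\omega y-f^t_\omega x|\le\rho(\Psi^t\xi)\ \text{ for }0\le t\le n\big\}.
$$

\begin{lemma}\label{volume}
For every $\xi=(\omega,x)\in X$ and $n\ge1$,
$$
\int_{B_n(\xi)}V_n(\omega,y)\,dm(y)\le(16e^{an})^d.
$$
\end{lemma}

\begin{proof}
Write $\xi_t=\Psi^t\xi$ and $x_t=f^t_\omega x$, and let $K_t,\rho_t,S_t,U_t$ be the values of $K,\rho,S,U$ at $\xi_t$. For $y\in B_n(\xi)$ put
$$
\Theta(y)=\big(K_0S_0\Pi_{x_0}(y-x_0),\ K_nU_n\Pi_{x_n}(f^n_\omega y-x_n)\big).
$$
Both components have norm at most $1/4$, because $K^2\rho\le1/4$. So $\Theta$ takes values in the unit ball of the Euclidean space $\operatorname{im}S_0\times\operatorname{im}U_n$, which has dimension $d$.

Given $y,z\in B_n(\xi)$, let
$$
w_t=f^t_\omega y-f^t_\omega z,\qquad u_t=e^{-at}\Pi_{x_t}w_t,\qquad \eta_t=u_t-A^1(\xi_{t-1})u_{t-1}.
$$
For $0\le t\le n$, inequality (\ref{taylor}) for the identity gives $|w_t-\Pi_{x_t}w_t|\le\frac12|w_t|$, and so $|w_t|\le2e^{at}|u_t|$. For $1\le t\le n$, apply (\ref{taylor}) to $f_{\sigma^{t-1}\omega}$ at $x_{t-1}$ and project by $\Pi_{x_t}$. With (\ref{slow}) this gives
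\begin{equation}\label{error}
|\eta_t|\le e^{-at}L\rho_{t-1}|w_{t-1}|\le2L\rho_{t-1}|u_{t-1}|\le\frac{|u_{t-1}|}{2K_t}.
\end{equation}
Solve the recurrence $u_t=A^1(\xi_{t-1})u_{t-1}+\eta_t$ forwards for the $S$-component and backwards for the $U$-component:
\begin{align*}
S_tu_t&=A^t(\xi_0)S_0u_0+\sum_{0<\tau\le t}A^{t-\tau}(\xi_\tau)S_\tau\eta_\tau,\\
U_tu_t&=A^{t-n}(\xi_n)U_nu_n-\sum_{t<\tau\le n}A^{t-\tau}(\xi_\tau)U_\tau\eta_\tau.
\end{align*}
Take norms and sum over $0\le t\le n$. By the definition of $K$,
$$
\sum_{t=0}^n|u_t|\le K_0|S_0u_0|+K_n|U_nu_n|+\sum_{\tau=1}^nK_\tau|\eta_\tau|.
$$
By (\ref{error}), the last sum is at most half of the left side. Each of the other two terms is at most $|\Theta(y)-\Theta(z)|$, since $\Theta(y)-\Theta(z)=(K_0S_0u_0,\,e^{an}K_nU_nu_n)$. Therefore
$$
|y-z|+|f^n_\omega y-f^n_\omega z|\le2e^{an}\sum_{t=0}^n|u_t|\le8e^{an}|\Theta(y)-\Theta(z)|.
$$
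Thus $\Theta(y)\mapsto(y,f^n_\omega y)$ is a well-defined $8e^{an}$-Lipschitz map from a subset of the $d$-dimensional unit ball onto the graph of $f^n_\omega$ over $B_n(\xi)$. The $\mathcal{H}^d$-measure of this graph, which is the integral in the statement, is hence at most $2^d(8e^{an})^d$.
\end{proof}

\begin{lemma}\label{colour}
There are a countable measurable partition $\{X_1,X_2,\dots\}$ of $X$ and a finite measurable partition $\mathcal{P}$ of $\Omega\times M$ with the following property for every $n\ge1$. If $(\omega,x)$ and $(\omega,y)$ lie in the same $X_l$, and $x,y$ lie in the same element of $\mathcal{P}_{\omega,n+1}$, then $y\in B_n(\omega,x)$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log_2(\sqrt N/\rho)\rceil$. By (\ref{slow}), $|\ell\circ\Psi-\ell|\le b:=1+4\log_2L$. Fix an integer $q>\max\{2b,\ 2^bL\sqrt N+1\}$. Define the \emph{address} of $\xi=(\omega,x)\in X$ to be
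$$
\big(\ell(\xi),\lfloor2^{\ell(\xi)}x\rfloor\big)\in\mathbb{Z}\times\mathbb{Z}^N,
$$
with the integer part taken in each coordinate, and its \emph{colour} to be its address modulo $q$. Let $\{X_l\}$ be the partition by address. Let $\mathcal{P}$ be the partition by colour, with the complement of $X$ as one more element.

Suppose that $\xi=(\omega,x)$ and $\zeta=(\omega,y)$ have the same address. Then
\begin{equation}\label{close}
|x-y|\le\sqrt N\,2^{-\ell(\xi)}\le\rho(\xi).
\end{equation}
Suppose also that $\Psi\xi$ and $\Psi\zeta$ have the same colour. The integers $\ell(\Psi\xi)$ and $\ell(\Psi\zeta)$ are congruent modulo $q$ and differ by at most $2b$, so they have a common value $\ell'\le\ell(\xi)+b$. By (\ref{close}),
$$
|2^{\ell'}f_\omega x-2^{\ell'}f_\omega y|\le2^bL\sqrt N.
$$
The remaining coordinates of the addresses of $\Psi\xi$ and $\Psi\zeta$ thus differ by less than $q$. Being congruent, they are equal. So $\Psi\xi$ and $\Psi\zeta$ have the same address.

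Under the hypotheses of the lemma, induction shows that $\Psi^t\xi$ and $\Psi^t\zeta$ have the same address for $0\le t\le n$. Applying (\ref{close}) at each of these times gives $y\in B_n(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Step 1: $h_\mu(f)\le\int\Lambda\,d\mu$.}

Let $\mathcal{D}_r$ be the partition of $M$ by the half-open dyadic cubes of $\mathbb{R}^N$ of side $2^{-r}$. Fix $n\ge1$, and let $g$ be one of the finitely many maps $f^n_\omega$. By (\ref{taylor}), for all large $r$ and all $x\in C\in\mathcal{D}_r$, the set $g(C)$ lies within $2^{-r}$ of the ellipsoid
$$
g(x)+Dg(x)\{v\in T_xM:|v|\le\sqrt N\,2^{-r}\}.
$$
The cubes that meet $g(C)$ therefore lie in a rectangular box with half-sides $\sqrt N\,2^{-r}(\kappa_l+2)$, $1\le l\le N$. Here $\kappa_1,\dots,\kappa_d$ are the singular values of $Dg(x)$, and $\kappa_l=0$ for $l>d$. Comparing volumes, there are at most $cV_n(\omega,x)$ such cubes, where $c$ depends only on $N$. Hence, for all large $r$ and all $\omega$,
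\begin{equation}\label{count}
H_\mu\big((f^n_\omega)^{-1}\mathcal{D}_r\,\big|\,\mathcal{D}_r\big)\le\log c+\int_M\log V_n(\omega,x)\,d\mu(x).
\end{equation}

Let $\mathcal{P}$ be any finite measurable partition of $\Omega\times M$, and let $p\ge1$. Condition the partition $\mathcal{P}_{\omega,pn}=\bigvee_{t=0}^{p-1}(f^{tn}_\omega)^{-1}\mathcal{P}_{\sigma^{tn}\omega,n}$ on $\bigvee_{t=0}^{p}(f^{tn}_\omega)^{-1}\mathcal{D}_r$. The chain rule for entropy and the invariance of $\mu$ give
$$
H_\mu(\mathcal{P}_{\omega,pn})\le H_\mu(\mathcal{D}_r)+\sum_{t=0}^{p-1}\Big[H_\mu\big((f^n_{\sigma^{tn}\omega})^{-1}\mathcal{D}_r\,\big|\,\mathcal{D}_r\big)+H_\mu\big(\mathcal{P}_{\sigma^{tn}\omega,n}\,\big|\,\mathcal{D}_r\big)\Big].
$$
Integrate over $\omega$, divide by $p$ and let $p\to\infty$. By (\ref{count}),
$$
n\,h_\mu(f,\mathcal{P})\le\log c+\int\log V_n\,d(\mathbf{P}_\nu\times\mu)+\int_\Omega H_\mu(\mathcal{P}_{\omega,n}|\mathcal{D}_r)\,d\mathbf{P}_\nu(\omega).
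$$
The partitions $\mathcal{D}_r$ increase and generate the Borel sets, so the last term tends to $0$ as $r\to\infty$, by bounded convergence. Now divide by $n$ and let $n\to\infty$. Lemma \ref{exponents} yields $h_\mu(f,\mathcal{P})\le\int\Lambda\,d\mu$.

\medskip
\emph{Step 2: $h_\mu(f)\ge\int\Lambda\,d\mu$.}

Take $a$ as above, and take $\{X_l\}$ and $\mathcal{P}$ from Lemma \ref{colour}. For an integer $R\ge1$ let
$$
Y_R=\Big\{(\omega,x)\in X_1\cup\dots\cup X_R:\ \frac{d\mu}{dm}(x)\le R\Big\}.
$$
These sets increase to a set of full measure. Fix $R$, $n$ and $\omega$, and let $Y\subset M$ be the $\omega$-section of $Y_R$. Let $C\in\mathcal{P}_{\omega,n+1}$ have positive measure. By Lemma \ref{colour}, $C\cap Y$ is covered by at most $R$ balls $B_n(\omega,x)$. So Lemma \ref{volume} gives
$$
\int_{C\cap Y}V_n(\omega,y)\,d\mu(y)\le Z:=R^2(16e^{an})^d.
$$
Integrate the inequality $\log u\le u$, with $u=\mu(C)V_n(\omega,y)/Z$, over $C\cap Y$:
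$$
\int_{C\cap Y}\log V_n(\omega,y)\,d\mu(y)\le\mu(C\cap Y)\log\frac Z{\mu(C)}+\mu(C)\le\mu(C)\Big(\log\frac Z{\mu(C)}+1\Big).
$$
Summing over $C$ and integrating over $\omega$, we obtain
$$
\int_{Y_R}\log V_n\,d(\mathbf{P}_\nu\times\mu)\le\int_\Omega H_\mu(\mathcal{P}_{\omega,n+1})\,d\mathbf{P}_\nu(\omega)+adn+\log(16^dR^2)+1.
$$
Divide by $n$ and let $n\to\infty$. By Lemma \ref{exponents},
$$
\int_{Y_R}\Lambda\,d(\mathbf{P}_\nu\times\mu)\le h_\mu(f,\mathcal{P})+ad\le h_\mu(f)+ad.
$$
Letting $R\to\infty$, and then $a\to0$ through the permitted values, completes Step 2.

\medskip
The two steps prove (\ref{formula}). If $\mu$ is ergodic, the $\alpha$-invariant functions $s$, $d_j$ and $\lambda_{i,j}$ are constant almost everywhere, which gives the last assertion.
\end{proof}

\begin{remark}
The proof also applies to $C^{1+\theta}$ actions, $0<\theta<1$. The maximum in (\ref{taylor}) is then raised to the power $\theta$, one takes $\rho=(4L^3K^2)^{-1/\theta}$, and $\rho_{t-1}^\theta$ replaces $\rho_{t-1}$ in (\ref{error}). In Lemma \ref{colour} one takes $b=1+4\theta^{-1}\log_2L$.
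\end{remark}

\end{document}
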